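\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}\newcommand{\QQ}{\mathcal Q}\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}\newcommand{\fp}{\mathfrak p}\newcommand{\fN}{\mathfrak N}
\newcommand{\Nm}{\mathrm N}\newcommand{\sa}{\mathsf a}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
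\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Central $L$-values of elliptic curves over number fields\\ and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehlen, Guerzhoy, Kane, and Rolen showed that, for rational elliptic curves of twelve conductors, a finite sum over binary quadratic forms decides whether certain twisted central $L$-values vanish. We prove an exact formula of this kind for the quadratic twists of every modular elliptic curve over every number field. The sign conditions in their sum are replaced by winding numbers. There is no restriction on the signature or class number of the field, on the conductor, or on the ramification of the twist. The formula also holds in every even weight.
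\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Tunnell's theorem \cite{Tunnell} decides, by a count of lattice points, whether the central $L$-value of a quadratic twist of $y^2=x^3-x$ vanishes. Ehlen, Guerzhoy, Kane, and Rolen \cite{EGKR} found a criterion closer in shape to Dirichlet's class number formula. It uses the finite sums
\begin{equation}\label{eq:old}
F_{0,N,D,D_0}(x)=\sum_{\substack{Q=[a,b,c],\ b^2-4ac=DD_0\\ N\mid a,\ a<0<Q(x,1)}}\chi_{D_0}(Q)\qquad(x\in\Q),
\end{equation}
where $\chi_{D_0}$ is the genus character. Let $E/\Q$ have one of the twelve conductors $N$ with $\dim S_2(N)=1$. Their main theorem gives $D_0$ and $x_1,x_2\in\Q$ such that, for negative fundamental discriminants $D$ in certain residue classes with $DD_0$ not a square, $L(E_D,1)$ vanishes exactly when \eqref{eq:old} takes the same value at $x_1$ and $x_2$.

Kong \cite{Kong} used Hecke operators to treat spaces of larger dimension. In weight at least four, Males, Mono, Rolen, and Wagner \cite{MMRW} treated squarefree levels and Dombrowsky \cite{Dom} treated odd levels, for discriminants prime to the level which satisfy sign conditions. Related sums appear in earlier work of Skoruppa \cite{Sko} and Zagier \cite{Zag}. All of these results are over $\Q$. Over totally real fields, Sirolli and Tornar\'ia \cite{ST} obtained formulas of Tunnell's type, with some restrictions on the level and the twist. They use definite ternary forms, which do not exist over a field with a complex place.

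Here we extend the theorem of \cite{EGKR} to all number fields, and we replace the vanishing criterion by an identity. We first fix notation. Let $K$ be a number field of degree $n$ with ring of integers $\OO$, and let $\fN\subset\OO$ be a non-zero ideal. We regard $K_\infty=K\otimes\R=\R^{r_1}\times\C^{r_2}$ as an oriented Euclidean space. For $D\in K^\times$, let $\chi_D$ be the character of $K(\sqrt D)/K$ and $\fd_D$ its conductor. Then $D\OO=\fd_D\ff_D^2$ for a fractional ideal $\ff_D$. The \emph{type} of $D$ is its image in the finite group $\prod_{v\mid\fN\infty}K_v^\times/K_v^{\times2}$.

A pair $(D,D_0)$ is \emph{admissible} if $D$ and $D_0$ have the same type and $\Delta=DD_0$ is not a square in $K$. We then put $\fd=\fd_D\fd_{D_0}$ and $\ff=\ff_D\ff_{D_0}$. For $v\mid\fN\infty$ we choose a square root $\delta_v\in K_v$ of $\Delta$, positive if $v$ is real, and we write $\delta=(\delta_v)_{v\mid\infty}$. For a fractional ideal $\fa$, let $\QQ(\fa)$ be the set of binary quadratic forms $[a,b,c]$ of discriminant $\Delta$ with
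\[
a\in\fN\ff\fa^{-1},\qquad b\in\ff,\qquad c\in\ff\fa,\qquad b\equiv\delta_v\pmod{2\fN\ff\OO_v}\quad\text{for all }v\mid\fN.
\]
The congruence on $b$ is borrowed from \cite{GKZ}. The genus character $\chi_{D_0}\colon\QQ(\fa)\to\{0,\pm1\}$ is defined in Section \ref{sec:defs}.

For such a form $Q$, put $\alpha_\pm=(-b\pm\delta)/2a\in K_\infty$, and for $x=(x',x'')\in K^2$ set
\[
Q^\dagger(x)=a\,(x'-\alpha_+x'')\,\overline{(x'-\alpha_-x'')}\in K_\infty .
\]
At the real places this is just $Q(x)$. For $y_0,\dots,y_n\in K_\infty$, let $w(y_0,\dots,y_n)$ be the sign of $\det(y_1-y_0,\dots,y_n-y_0)$ times the proportion of a small ball around $0$ which lies in the convex hull of the $y_i$. This is the winding number about $0$ of the boundary of the simplex, with a mean value when $0$ lies on that boundary.

A \emph{symbol} is a tuple $\sigma=(\fa;x_0,\dots,x_n)$ with $x_i\in K^2\setminus\{0\}$, and a \emph{chain} is a finite integral combination of symbols. We define
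\begin{equation}\label{eq:F}
F_{D,D_0}(\sigma)=\sum_{Q\in\QQ(\fa)}\chi_{D_0}(Q)\,w\big(Q^\dagger(x_0),\dots,Q^\dagger(x_n)\big)
\end{equation}
and extend this linearly to chains. For fixed $\sigma$ the sum has only $O_\varepsilon(\Nm(\fd)^{1/2+\varepsilon})$ non-zero terms (Lemma \ref{lem:finite}).

\begin{remark}
Let $K=\Q$, and let $D,D_0$ be fundamental discriminants. For $\sigma=(\Z;(1,0),(x,1))$ the sum \eqref{eq:F} is
\begin{equation}\label{eq:FQ}
F_{D,D_0}(x)=\frac12\sum_{Q\in\QQ(\Z)}\chi_{D_0}(Q)\big(\sgn Q(x,1)-\sgn a\big).
\end{equation}
If $N$ is a prime power and $D,D_0$ are negative and prime to $N$, then replacing $Q$ by $-Q$ in the terms with $a>0$ turns this into \eqref{eq:old}.
\end{remark}

\begin{theorem}\label{thm:main}
Let $E$ be a modular elliptic curve of conductor $\fN$ over a number field $K$. There is a chain $\xi$, depending only on $E$, such that for every admissible pair $(D,D_0)$ the number $F_{D,D_0}(\xi)$ is an integer and
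\begin{equation}\label{eq:main}
F_{D,D_0}(\xi)^2=C\sqrt{\Nm(\fd_D\fd_{D_0})}\;L(E_D,1)\,L(E_{D_0},1).
\end{equation}
The constant $C>0$ depends only on $E$ and the type of $D$. In particular, one can fix one $D_0$ of each type so that, for every $D$ of that type with $DD_0$ not a square,
\[
L(E_D,1)=0\quad\Longleftrightarrow\quad F_{D,D_0}(\xi)=0.
\]
\end{theorem}

Before giving further results, we outline the proof. The forms in $\QQ(\fa)$ determine compact tori of codimension $n$ in a locally symmetric space. We first show that the right side of \eqref{eq:main} is the square of a weighted sum of integrals over these tori. In the cuspidal case this rests on Waldspurger's formula \cite{Wal}. Explicit versions of that formula over number fields are due to Cai, Shu, and Tian \cite{CST} and, in cohomological form, to Molina \cite{Mol}; we derive the version we need and add the Eisenstein case.

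We then turn the integrals into the finite sums \eqref{eq:F}. This step takes the place of the locally harmonic Maass forms of \cite{EGKR}. Viewing such integrals as intersection numbers is an idea of Skoruppa \cite{Sko} and of Kudla and Millson \cite{KM}, and $w$ is a form of Sullivan's Euler cocycle \cite{Sul}. We work in Koecher's cone of Hermitian forms \cite{Koe}, where each torus is cut out by linear equations. There we push all vertices of a dual cycle to the cusps, by one homotopy which serves for all discriminants.

\begin{remarks}\
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The criterion covers all quadratic twists except the finitely many reference curves $E_{D_0}$. Any $D_0$ with $L(E_{D_0},1)\ne0$ may be used. In the cuspidal case, each type of root number $+1$ contains such a $D_0$ by \cite{FH}.
\item Modularity is defined in Section \ref{sec:harder}. It holds over real quadratic fields \cite{FLS} and over many imaginary quadratic fields, including $\Q(\sqrt{-3})$ \cite{CN}. A proof for all imaginary quadratic fields is announced in \cite{OAI}. It also holds for every curve with complex multiplication, whether or not $K$ contains the CM field. Thus the theorem applies to $y^2=x^3-x$ over every number field. Under the Birch and Swinnerton-Dyer conjecture, it decides whether $Dy^2=x^3-x$ has infinitely many points over $K$.
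\item The chain $\xi$ is obtained by linear algebra from a triangulation. We do not give a closed formula for it in general, and we do not express $C$ through the periods of $E$. One non-zero instance of \eqref{eq:main} determines $C$ for the whole type.
\end{enumerate}
\end{remarks}

Theorem \ref{thm:main} comes from a result in all weights. In Section \ref{sec:harder} we define automorphic representations of weight $2k$, where $k=(k_v)_{v\mid\infty}$, and a space $V$ of polynomial functions on binary quadratic forms over $K_\infty$. These representations include all regular algebraic cuspidal representations of $\PGL_2$ over $K$. For $p\in V$ we define $F_{D,D_0}(p\otimes\sigma)$ by inserting the factor $p(Q/\delta)$ in \eqref{eq:F}. We write $L^*(s,\pi\otimes\chi_D)$ for the Euler product over the primes not dividing $\fd_D$.

\begin{theorem}\label{thm:weight}
Let $\pi$ have weight $2k$ and conductor $\fN$. There is a finite sum $\xi=\sum_jp_j\otimes\sigma_j$, in which the $p_j\in V$ have algebraic coefficients, such that for all admissible pairs
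\[
|F_{D,D_0}(\xi)|^2=C\sqrt{\Nm(\fd_D\fd_{D_0})}\;L^*\big(\tfrac12,\pi\otimes\chi_D\big)\,L^*\big(\tfrac12,\pi\otimes\chi_{D_0}\big).
\]
Here $C>0$ depends only on $\pi$ and the signs of $D$ at the real places.
\end{theorem}

Over $\Q$ the chain reduces to a pair of points, as in \cite{EGKR}.

\begin{corollary}\label{cor:Q}
For every elliptic curve $E/\Q$ there are $x_1,x_2\in\Q$ such that \eqref{eq:main} holds with $F_{D,D_0}(x_2)-F_{D,D_0}(x_1)$ in place of $F_{D,D_0}(\xi)$.
\end{corollary}

Over an imaginary quadratic field, $w$ depends only on the lines $Kx_i$. If we write these as points $z_i\in K$, then $w$ is the winding number about $0$ of the triangle with vertices $(z_i-\alpha_+)/(z_i-\alpha_-)$. Here is an example, in which $\fa=\OO$ is omitted from the symbols.

\begin{corollary}\label{cor:73}
Let $\zeta=e^{\pi i/3}$ and $K=\Q(\zeta)$. For the curve $E\colon y^2+(2-\zeta)xy+y=x^3+x^2$, whose conductor $(9-\zeta)$ has norm $73$, the identity \eqref{eq:main} holds with
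\[
\xi=\big(0,\tfrac1{13},\tfrac1{12}\big)+2\big(0,\tfrac1{14},\tfrac1{13}\big)+\big(0,\tfrac1{15},\tfrac1{14}\big).
\]
\end{corollary}

Table \ref{tab} lists a few values. They were computed by hand and are not used in the proofs.

\begin{table}[ht]\caption{Data for Corollary \ref{cor:73}\label{tab}}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$D$&$1-4\zeta$&$-4$&$1+4\zeta$&$16\zeta-4$&$-4$&$1+4\zeta$\\\hline
$D_0$&$1$&$1$&$1$&$1$&$1-4\zeta$&$1-4\zeta$\\\hline
$|F_{D,D_0}(\xi)|$&$1$&$1$&$1$&$0$&$6$&$6$\\\hline
\end{tabular}
\end{table}

Section \ref{sec:prelim} contains the definitions and the results of Harder and Waldspurger that we use. In Section \ref{sec:cycle} we evaluate the integrals over the tori. In Section \ref{sec:proofs} we express them through winding numbers and prove the theorems and corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}\label{sec:defs}
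Throughout, $(D,D_0)$ is admissible, $\chi=\chi_{D_0}$, and $M=K(\sqrt\Delta)$. All $v\mid\fN\infty$ split in $M$. We write $\A$ and $\A_f$ for the adeles and finite adeles of $K$. All $L$-functions are taken without archimedean factors, and a superscript indicates omitted Euler factors.

The group $G=\PGL_2$ acts on forms by $(gQ)(x)=\det(g)Q(g^{-1}x)$. For $Q=[a,b,c]$ of discriminant $\Delta$, the matrix $J_Q=\left(\begin{smallmatrix}-b&-2c\\2a&b\end{smallmatrix}\right)$ satisfies
\[
J_Q^2=\Delta,\qquad 2Q(x)=\det(x,J_Qx),\qquad J_{gQ}=gJ_Qg^{-1}.
\]
So over $K$ or $K_v$ these forms make up one orbit. The map $\sqrt\Delta\mapsto J_Q$ identifies the stabilizer of $Q$ with the torus $T=M^\times/K^\times$, and the determinant with the norm.

Put $\Omega=\chi\circ\Nm_{M/K}$. Let $\fc\subset\OO$ be the largest ideal such that $\Omega$ is trivial on the local units of $R=\OO+\fc\OO_M$. The conductor of $\Omega$ is Galois stable. Its exponent at a ramified prime is even, since the units of level $2j$ are products of units of level $2j+1$ and elements of $\OO_v^\times$. Hence that conductor is $\fc\OO_M$. As $\Omega$ induces $\chi_D\oplus\chi_{D_0}$, we obtain
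\begin{equation}\label{eq:cond}
\fd=\fd_\Delta\fc^2 .
\end{equation}
Thus $R$ has discriminant $\fd$, and a prime dividing $\fc$ divides both $\fd_D$ and $\fd_{D_0}$.

For $Q\in\QQ(\fa)$, choose a non-zero $x\in\fa\oplus\OO$ such that the integral ideal $\mathfrak m=Q(x)(\ff\fa)^{-1}$ is prime to $\fd_{D_0}$. The \emph{genus character} is
\[
\chi_{D_0}(Q)=\chi(\mathfrak m)\prod_{v\mid\infty}\chi_v(Q(x)),
\]
and it is $0$ if there is no such $x$. We shall see that it does not depend on $x$.

For finite $v$, let $U_v\subset G(K_v)$ be the image of the matrices in $\GL_2(\OO_v)$ with lower left entry in $\fN\OO_v$, and put $U=\prod_{v\nmid\infty} U_v$. Fix a generator $\mathbf f_v$ of $\ff\OO_v$. If $v$ splits in $M$, put $\beta_v=\delta_v/\mathbf f_v$, with any square root $\delta_v$ of $\Delta$ if $v\nmid\fN$. By \eqref{eq:cond}, $\beta_v$ generates $\fc\OO_v$, which is also the conductor of $\chi_v$. Let $\PP_v$ be the set of forms $\mathbf f_v[a,b,c]$ of discriminant $\Delta$ such that $[a,b,c]$ is integral and primitive over $\OO_v$ and, if $v\mid\fN$, such that $a\in\fN\OO_v$ and $b-\beta_v\in2\fN\OO_v$.

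\begin{lemma}\label{lem:orbit}
The set $\PP_v$ is one $U_v$-orbit, and the stabilizer of each element is the image of $R_v^\times$. If $v$ splits, then $\mathbf f_v[0,\beta_v,1]\in\PP_v$. For $Q\in\PP_v$, the sign $\phi_v(Q)=\chi_v(Q(x))$ is the same for all $x\in\OO_v^2$ with $Q(x)\in\mathbf f_v\OO_v^\times$, and $\phi_v(uQ)=\chi_v(\det u)\phi_v(Q)$ for $u\in U_v$.
\end{lemma}

\begin{proof}
After scaling we may take $\mathbf f_v=1$. A primitive form represents a unit, since one of $a$, $c$, $a+b+c$ is a unit.

Let $v\nmid\fN$. A unit multiple of the norm form of $R_v$ lies in $\PP_v$. Every element of $\PP_v$ is equivalent to some $[1,b,c]$. The discriminant determines $b^2$ modulo $4$, and hence $b$ modulo $2$. So any two such forms differ by a translation.

Let $v\mid\fN$, and put $b_\pm=(b\pm\beta_v)/2$. The congruences say that the integral matrix
\[
\tfrac12(J_Q-\beta_v)=\begin{pmatrix}-b_+&-c\\a&b_-\end{pmatrix}
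\]
has its bottom row in $\fN\OO_v$. This condition is stable under $U_v$. By primitivity $c$ or $b_+$ is a unit; put $s=-b_-/c$ or $s=-a/b_+$ accordingly. Then $s\in\fN\OO_v$. Since $b_+b_-=ac$, the substitution $x''\mapsto x''+sx'$ takes $Q$ to $[0,\beta_v,c]$. A translation now makes $c$ a unit, and a diagonal matrix makes it $1$.

In both cases $K_v[J_Q]\cap M_2(\OO_v)=\OO_v[(b+J_Q)/2]=R_v$, and these matrices have lower left entry in $\fN\OO_v$. This gives the stabilizer. If $Q(x)$ is a unit, then $\OO_v^2=R_vx$. So any two unit values of $Q$ differ by the norm of an element of $R_v^\times$, and $\phi_v$ is well defined. Its transformation law is immediate.
\end{proof}

Extend $\phi_v$ by zero, and for $g\in G(\A_f)$ put $\Phi(Q,g)=\prod_{v\nmid\infty}\chi_v(\det g_v)\phi_v(g_v^{-1}Q)$. This is right $U$-invariant in $g$. Let $G(K)^+$ be the group of elements whose determinant is positive at all real places. Then $\Phi(\gamma Q,\gamma g)=\Phi(Q,g)$ for $\gamma\in G(K)^+$.

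Write $\sa(y)=\diag(y,1)$, and let $g_\fa=\sa(y)$ for a finite idele $y$ generating $\fa$. For every form $Q$ over $K$ of discriminant $\Delta$ we claim that
\begin{equation}\label{eq:genus}
\Phi(Q,g_\fa)=\begin{cases}\chi_{D_0}(Q)&\text{if }Q\in\QQ(\fa),\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $Q\in\QQ(\fa)$ means that $g_\fa^{-1}Q$ satisfies the conditions defining the $\PP_v$, except perhaps primitivity. By \eqref{eq:cond}, primitivity can fail only at primes dividing $\fc$. So by the Chinese remainder theorem it holds exactly when the vector $x$ in the definition of $\chi_{D_0}(Q)$ exists. The factor of $\Phi$ at $v$ is then $\chi_v(Q(x))$ if $v\mid\fd_{D_0}$, and $\chi_v(Q(x))\chi_v(\mathfrak m)$ otherwise. The product formula for $\chi$ gives \eqref{eq:genus}. From now on we discard from $\QQ(\fa)$ the forms with $\chi_{D_0}(Q)=0$.

By strong approximation, $G(\A_f)$ is a finite disjoint union of sets $G(K)^+g_\fa U$. We fix such a set of ideals $\fa$ and put $\Gamma_\fa=G(K)^+\cap g_\fa Ug_\fa^{-1}$. This group preserves $\QQ(\fa)$ and the genus character. We also fix a torsion-free principal congruence subgroup $\Gamma\subset\SL_2(\OO)$ contained in every $\Gamma_\fa$.

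\subsection{The symmetric space}
Let $r=r_1+r_2$. Let $\mathcal H$ be the real vector space of tuples $(H_v)_{v\mid\infty}$ of Hermitian $2\times2$ matrices over the fields $K_v$. Let $\mathcal H^+$ be the cone of positive definite tuples, and let $X\subset\mathcal H^+$ be given by $\det H_v=1$ for all $v$. The group $\SL_2(K_\infty)$ acts by $H\mapsto gHg^*$, through its image $G_\infty^+$, the identity component of $G(K_\infty)$. We put $Y=\Gamma\backslash X$.

For $Q$ of discriminant $\Delta$, choose $h_Q\in\SL_2(K_\infty)$ with $Q=h_Q[0,\delta,0]$. Define a linear map $\Lambda_Q\colon\mathcal H\to K_\infty$ and a subset of $X$ by
\[
\Lambda_Q(H)=\delta\cdot\big(h_Q^{-1}H(h_Q^{-1})^*\big)_{12},\qquad X_Q=\{H\in X:\Lambda_Q(H)=0\}.
\]
The element $h_Q$ is unique up to a diagonal matrix on the right. So $\Lambda_Q$ is well defined, and $G_\infty^+$-equivariant, up to rotations of $K_\infty$. These rotations will not affect anything below. Taking for $h_Q^{-1}$ the matrix with rows $(a/\delta)(1,-\alpha_+)$ and $(1,-\alpha_-)$ gives
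\begin{equation}\label{eq:linear}
\Lambda_Q(xx^*)=Q^\dagger(x).
\end{equation}
This is non-zero for $x\in K^2\setminus\{0\}$, because $\Delta$ is not a square.

The equation
\[
h_Q^{-1}H(h_Q^{-1})^*=\begin{pmatrix}y\sqrt{1+|u|^2}&u\\\bar u&y^{-1}\sqrt{1+|u|^2}\end{pmatrix}
\]
defines coordinates $(y,u)\in\R_{>0}^r\times K_\infty$ on $X$, with $\Lambda_Q=\delta u$. We orient $X_Q$ by $y$ and $X$ by $(y,\Lambda_Q)$. The orientation of $X$ does not depend on $Q$ or $\delta$, since $\SL_2(K_\infty)$ is connected and $\delta$ is positive at the real places. By the finiteness of class numbers and the unit theorem, $\Gamma\backslash\QQ(\fa)$ is finite and $\Gamma_Q\backslash X_Q$ is a compact torus, where $\Gamma_Q$ is the stabilizer of $Q$.

For $H\in\mathcal H^+$ and $x\in K^2$, put $H_v\{x\}=x^*H_v^{\rm adj}x/\sqrt{\det H_v}$, where adj denotes the adjugate. This is invariant under the simultaneous action of $\SL_2(K_v)$ and under scaling of $H_v$. With $|\cdot|_v$ the ordinary absolute value,
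\begin{equation}\label{eq:amgm}
\Lambda_Q(H)=0\quad\Longrightarrow\quad 2|Q(x)|_v\le|\delta|_v\,H_v\{x\}\quad\text{for all }v\mid\infty .
\end{equation}
To see this, reduce to $Q=[0,\delta,0]$. Then $H$ is diagonal, and this is the inequality between arithmetic and geometric means.

For a line $P=Kx\subset K^2$ put $\eta_P(H)=\Nm(x'\OO+x''\OO)^{-2}\prod_{v\mid\infty}H_v\{x\}^{[K_v:\R]}$. The open sets $\{\eta_P<1\}$ are disjoint, since $H_v\{x\}H_v\{\tilde x\}\ge|\det(x,\tilde x)|_v^2$. By reduction theory (Mahler's criterion), for each $c>0$ the set of $H\in X$ with $\eta_P(H)\ge c$ for all $P$ is compact modulo $\Gamma$.

\subsection{The work of Harder}\label{sec:harder}
For a character $\mu$, let $\Ind(\mu)$ be the representation of $G$ unitarily induced from $\sa(y)\mapsto\mu(y)$. Let $k=(k_v)_{v\mid\infty}$ be a tuple of positive integers. An automorphic representation $\pi$ of $G(\A)$ has \emph{weight $2k$} if the following hold.
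\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For real $v$, $\pi_v$ is the discrete series of weight $2k_v$. For complex $v$, $\pi_v\cong\Ind((z/|z|)^{2k_v-1})$.
\item Either $\pi$ is cuspidal, or $K$ is totally imaginary and $\pi=\Ind(\psi)$ for a unitary Hecke character $\psi$. In the second case $\pi$ is realized by Eisenstein series, which are holomorphic on the unitary axis.
\end{enumerate}
An elliptic curve $E/K$ is \emph{modular} if some $\pi$ with all $k_v=1$ has the same conductor as $E$, and $L(s-\frac12,\pi)$ has the same Euler factors as $L(E,s)$.

Let $V=\bigotimes_{v\mid\infty}V_v$. Here $V_v$ is spanned over $\C$ by the functions $Q\mapsto Q(x)^{k_v-1}$ if $v$ is real, and by $Q\mapsto Q(x)^{k_v-1}\overline{Q(\tilde x)}{}^{k_v-1}$ if $v$ is complex, with $x,\tilde x\in K_v^2$. It is irreducible and has the infinitesimal character of $\pi_v$. Let $e_v\in V_v^*$ be evaluation at $[0,1,0]$, and let $e_Q\in V^*$ be evaluation at $Q/\delta$. For $v\mid\infty$, let $U_v$ be $\mathrm{SO}(2)$ or $\mathrm{SU}(2)$, let $\fp_v$ be the complexified space of traceless Hermitian matrices, and let $\mathsf h=\diag(\frac12,-\frac12)\in\fp_v$.

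\begin{lemma}\label{lem:arch}
Let $v\mid\infty$, and let $\nu_v$ be a character of $K_v^\times/K_v^{\times2}$. There is a $U_v$-equivariant map $\kappa_v\colon\fp_v\otimes V_v^*\to\pi_v$ such that $\varphi_v=\kappa_v(\mathsf h\otimes e_v)$ has Kirillov function
\[
\nu_v(y)|y|^{k_v}e^{-2\pi|y|}\quad(v\text{ real}),\qquad |y|^{2k_v}\mathrm K_0(4\pi|y|)\quad(v\text{ complex}),
\]
where $\mathrm K_0>0$ is the Bessel function. For real $v$, the element $\sa(-1)$ acts on $\kappa_v$ by $\nu_v(-1)$.
\end{lemma}

\begin{proof}
As $U_v$-modules, $\fp_v$ is the space of binary forms of degree $2$, and $V_v^*$ is the space of binary forms of degree $2k_v-2$ ($v$ real) or its tensor square ($v$ complex). Under multiplication of binary forms, $\mathsf h\otimes e_v$ goes to a non-zero multiple of $(x'x'')^{k_v}$, respectively $(x'x'')^{2k_v-1}$.

If $v$ is real, the only weights common to $\fp_v\otimes V_v^*$ and $\pi_v$ are $\pm2k_v$. Each occurs once, and $\mathsf h\otimes e_v$ has a non-zero component in both. Hence $\kappa_v\mapsto\varphi_v$ is an isomorphism onto the span of the vectors of weight $\pm2k_v$, and it commutes with $\sa(-1)$. The Kirillov functions of these two vectors are the restrictions of $|y|^{k_v}e^{-2\pi|y|}$ to the two half-lines \cite[\S5]{JL}.

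If $v$ is complex, the binary forms of degree $4k_v-2$ are the lowest $U_v$-type of $\pi_v$, and we take $\kappa_v$ to be multiplication. Then $\varphi_v$ is a non-zero vector of weight zero in that type. Up to a scalar, its Kirillov function is the one stated (\cite[\S6]{JL}, \cite[\S6]{Hida}).
\end{proof}

Let $\nu=(\nu_v)_{v\mid\infty}$. Put $\varphi^\nu=\bigotimes_v\varphi_v\in\pi$, where $\varphi_v$ is the new vector for finite $v$. Since $\pi_v$ is unitary, each $\kappa_v$ is a relative Lie algebra cocycle \cite[II.3.1]{BW}. By \cite[VII.2]{BW}, the product of the $\kappa_v$ and the new vectors gives closed $V$-valued $r$-forms $\omega_g^\nu$ on $X$, for $g\in G(\A_f)/U$. Together they define a form $\omega^\nu$ on
\[
Y_0=G(K)^+\backslash\big(X\times G(\A_f)/U\big)=\bigsqcup_\fa\Gamma_\fa\backslash X .
\]
The vector $\mathsf h\otimes e_v$ is fixed by the diagonal torus. So the construction gives
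\begin{equation}\label{eq:restrict}
e_Q(\omega^\nu_g)\big|_{X_Q}=\varphi^\nu\big(h_Q\sa(y)g\big)\bigwedge_{v\mid\infty}\frac{dy_v}{y_v},
\end{equation}
and for complex $v$ the vector $\varphi_v$ is fixed by the $\sa(z)$ with $|z|=1$.

\begin{theorem}[Harder \cite{Har}]\label{thm:harder}
The subspace of $H^r(Y_0,V)$ on which the Hecke operators away from $\fN$ act as on $\pi$, and on which $G(K_\infty)/G_\infty^+$ acts by $\nu\circ\det$, is a line, spanned by the class of $\omega^\nu$.
\end{theorem}

For cuspidal $\pi$ this is the Eichler--Shimura--Harder isomorphism \cite[\S3]{Har}, together with strong multiplicity one for isobaric representations \cite{JS} and the uniqueness of new vectors. For $\pi=\Ind(\psi)$, the same results show that the subspace injects into the cohomology of the boundary. By \cite[Theorems 1 and 2]{Har}, the corresponding part of the boundary cohomology in degree $r$ is a sum of two lines, belonging to $\psi$ and $\psi^{-1}$. The image of restriction in it is the line spanned by the constant term of the Eisenstein series.

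It follows that a non-zero multiple of the class of $\omega^\nu$ is defined over $\overline\Q$. If $\pi$ comes from an elliptic curve, then $V=\C$ and the eigenvalues are rational, so a non-zero multiple lies in $H^r(Y_0,\Q)$.

\subsection{The work of Waldspurger}
Fix invariant inner products on the $\pi_v$ for which the new vectors have norm one. Embed $T$ in $G$ as the stabilizer of a form over $K$ of discriminant $\Delta$. Let $dt=\prod dt_v$ be a Haar measure on $T(\A)$, and write $[T]=T(K)\backslash T(\A)$. For $f=\bigotimes f_v\in\pi$ put
\[
P(f)=\int_{[T]}f(t)\Omega(t)\,dt,\qquad I_v(f_v)=\int_{T(K_v)}\langle\pi_v(t)f_v,f_v\rangle\,\Omega_v(t)\,dt_v .
\]
Let $B_v=\zeta_v(2)/L_v(1,\pi,\Ad)$ for $v\nmid\fN\infty$, and $B_v=1$ otherwise. Finally put
\[
\mathcal L=\frac{L(\frac12,\pi\otimes\chi_D)\,L(\frac12,\pi\otimes\chi_{D_0})}{L(1,\chi_\Delta)},
\]
and let $\mathcal L_v$ be its Euler factor at $v$.

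\begin{theorem}\label{thm:wald}
There is $c_\pi>0$, independent of $D$, $D_0$, $f$ and $dt$, such that for all sufficiently large finite sets $S$ of places
\[
|P(f)|^2=c_\pi\vol([T])\,\mathcal L^S\prod_{v\in S}B_v^{-1}I_v(f_v).
\]
\end{theorem}

\begin{proof}
For cuspidal $\pi$, Waldspurger's formula (\cite[Proposition 7]{Wal}, \cite[Theorem 1.4]{YZZ}), written for an arbitrary Haar measure, states that
\begin{equation}\label{eq:wald}
|P(f)|^2=c\vol([T])\,\mathcal L^S\frac{\zeta_K^S(2)}{L^S(1,\pi,\Ad)}\prod_{v\in S}I_v(f_v).
\end{equation}
Here $c>0$ depends only on the normalization of the inner products. This is the assertion.

For $\pi=\Ind(\psi)$ we use Hecke's unfolding. The group $T(K)$ acts simply transitively on $\mathbb P^1(K)$. So in the range of convergence, the Eisenstein series of $f\in\Ind(\mu)$ is $\sum_{\gamma\in T(K)}f(\gamma g)$, and its period is
\begin{equation}\label{eq:hecke}
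\prod_v\int_{T(K_v)}f_v\Omega_v\,dt_v=\frac{L^S(\frac12,\mu\chi_D)\,L^S(\frac12,\mu\chi_{D_0})}{L^S(1,\mu^2)}\prod_{v\in S}\int_{T(K_v)}f_v\Omega_v\,dt_v .
\end{equation}
Indeed, for $v\notin S$ the local integral is $1$ if $v$ is inert. If $v$ splits it is $\sum_{j\in\Z}z^{|j|}=(1-z^2)/(1-z)^2$, where $L_v(\frac12,\mu\chi)=(1-z)^{-1}$. For $\mu=\psi|\cdot|^s$ the local integrals converge absolutely when $\operatorname{Re}s>-\frac12$. Also $L(1,\psi^2)$ is finite and non-zero. So by continuation the right side of \eqref{eq:hecke} at $\mu=\psi$ is $P(f)$.

The point of $\mathbb P^1(K_v)$ fixed by the Borel subgroup has an open $T(K_v)$-orbit with finite complement. Hence on $\Ind(|\cdot|^{1/2})$, integration over $T(K_v)$ is a positive multiple $m_v$ of the mean over the maximal compact subgroup. We may take that mean of $f_v\overline{f_v'}$ as the inner product on $\pi_v$. Fubini's theorem then gives
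\[
\Big|\int_{T(K_v)}f_v\Omega_v\,dt_v\Big|^2=m_vI_v(f_v).
\]
Now apply \eqref{eq:hecke} to the spherical vector of $\Ind(|\cdot|^s)$, with $(\Delta,1)$ in place of $(D,D_0)$. At $s=\frac12$ the residue of the Eisenstein series is a constant $c>0$ depending only on $K$. Therefore
\[
c\vol([T])=\frac{\Res_{s=1}\zeta_K^S(s)\cdot L^S(1,\chi_\Delta)}{\zeta_K^S(2)}\prod_{v\in S}m_v .
\]
Since $|L^S(\frac12,\psi\chi_D)|^2=L^S(\frac12,\pi\otimes\chi_D)$, these formulas give \eqref{eq:wald} with $L^S(1,\pi,\Ad)$ replaced by $\Res_{s=1}\zeta_K^S(s)\cdot|L^S(1,\psi^2)|^2$. This is the residue of $L^S(s,\pi,\Ad)$ at $1$, and it depends on $S$ through the same Euler factors.
\end{proof}

\section{Cycle integrals}\label{sec:cycle}

For a linear combination $\omega$ of the $\omega^\nu$, put
\begin{equation}\label{eq:Z}
Z(\omega)=\sum_\fa\frac1{[\Gamma_\fa:\Gamma]}\sum_{Q\in\Gamma\backslash\QQ(\fa)}\chi_{D_0}(Q)\int_{\Gamma_Q\backslash X_Q}e_Q(\omega_{g_\fa}).
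\end{equation}
In this section we prove the following formula.

\begin{proposition}\label{prop:period}
We have $Z(\omega^\nu)=0$ unless $\nu=(\chi_v)_{v\mid\infty}$. In that case
\[
|Z(\omega^\nu)|^2=c\,\Nm(\fd)^{1/2}L^*\big(\tfrac12,\pi\otimes\chi_D\big)L^*\big(\tfrac12,\pi\otimes\chi_{D_0}\big),
\]
with $c>0$ independent of $D$ and $D_0$.
\end{proposition}

\subsection{Unfolding}
Fix a form $Q_1$ over $K$ of discriminant $\Delta$, with stabilizer $T$. Choose $h\in G(\A)$ with $h_\infty=h_{Q_1}$ and $h_v^{-1}Q_1\in\PP_v$ for all finite $v$. For finite $v$, let $dt_v$ give volume one to the image of $R_v^\times$. For $v\mid\infty$, write $t=h_v\sa(y)h_v^{-1}$. We take $dt_v=dy/|y|$ if $v$ is real, and the product of $d|y|/|y|$ with the probability measure on the circle if $v$ is complex.

We have $[\widehat\OO_M^\times:\widehat R^\times]=\Nm(\fc)\prod_{v\mid\fc}L_v(1,\chi_\Delta)^{-1}$. So the class number formulas for $M$ and $K$, together with \eqref{eq:cond}, give
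\begin{equation}\label{eq:vol}
\vol([T])=c_K\,\Nm(\fd)^{1/2}L^{\fc}(1,\chi_\Delta),
\end{equation}
where $c_K>0$ depends only on $K$.

\begin{lemma}\label{lem:unfold}
We have $Z(\omega^\nu)=\pm P(\pi(h)\varphi^\nu)$.
\end{lemma}

\begin{proof}
Consider the triples $(Q,g_\infty,gU)$ in which $Q$ is a form over $K$, the element $g_\infty\in G_\infty^+$ takes $[0,\delta,0]$ to $Q$, and $g^{-1}Q\in\prod_v\PP_v$. For fixed $Q$, the elements $g_\infty$ form a coset of the connected diagonal torus, which carries the measure above. The group $G(K)^+$ acts freely on the triples. We integrate the invariant function $\Phi(Q,g)\varphi^\nu(g_\infty g)$ over the quotient in two ways.

If we normalize $g$ to be one of the $g_\fa$, then \eqref{eq:genus} and \eqref{eq:restrict} show that the integral is $Z(\omega^\nu)$.

Since $M$ splits at the real places, $T(K)$ meets every component of $G(K_\infty)$. So we may instead normalize $Q$ to be $Q_1$. By Lemma \ref{lem:orbit}, the triples are then given by the elements $th$ with $t\in T(K_\infty)^+\times T(\A_f)/\widehat R^\times$. On them $\Phi$ equals $\Omega(t)$ times a fixed sign. Finally, $T(K)^+\backslash T(K_\infty)^+T(\A_f)=[T]$.
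\end{proof}

\subsection{Local integrals}
Write $I_v=I_v(\pi_v(h_v)\varphi_v)$. By Lemma \ref{lem:orbit}, it does not depend on the choice of $h_v$.

\begin{lemma}\label{lem:local}
For finite $v$, we have $B_v^{-1}I_v=c_v\mathcal L_v$ if $v\nmid\fc$, and $B_v^{-1}I_v=c_v$ if $v\mid\fc$. Here $c_v>0$ depends only on $\pi_v$, and $c_v=1$ for $v\nmid\fN$.
\end{lemma}

\begin{proof}
Let $q$ be the size of the residue field and $\varpi$ a uniformizer, and write $\fc\OO_v=\varpi^j\OO_v$.

\emph{Split places.} These include all $v\mid\fN$. We use the Kirillov model for an additive character $\mathbf e$ of conductor $\OO_v$, and we give $\OO_v^\times$ volume one for $d^\times y$. The new vector $W$ is supported in $\OO_v$, is invariant under $\OO_v^\times$, and may be scaled so that $W(1)=1$. The invariant norm is $\|W\|^2=\int|W|^2d^\times y$. Put $c_v=\zeta_v(1)/(B_v\|W\|^2)$. For $v\nmid\fN$ this is $1$, by the unramified Rankin--Selberg integral.

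Take $h_v^{-1}Q_1=\mathbf f_v[0,\beta_v,1]$. Then $h_v=h'\left(\begin{smallmatrix}1&1/\beta_v\\0&1\end{smallmatrix}\right)$ with $h'^{-1}Q_1=[0,\delta_v,0]$. Conjugation by $h'$ identifies $T(K_v)$ with the group of the $\sa(y)$, the character $\Omega_v$ with $\chi_v(y)$, and $dt_v$ with $m\,d^\times y$. Here $m=1$ if $j=0$, and $m=q^j/\zeta_v(1)$ if $j\ge1$. By Fubini's theorem,
\[
I_v=\frac m{\|W\|^2}\Big|\int_{K_v^\times}\mathbf e(y/\beta_v)W(y)\chi_v(y)\,d^\times y\Big|^2 .
\]
If $j=0$, the integral is the real number $L_v(\frac12,\pi\otimes\chi)$, so $I_v=\zeta_v(1)\mathcal L_v/\|W\|^2$. If $j\ge1$, then $\chi_v$ has conductor $\beta_v\OO_v$, and only $y\in\OO_v^\times$ contributes. The integral is then a Gauss sum of absolute value $q^{j/2}$ divided by $m$. So $I_v=\zeta_v(1)/\|W\|^2$.

\emph{Non-split places.} Now $\pi_v$ is unramified. Write $L_v(s,\pi)^{-1}=1-\lambda q^{-s-1/2}+q^{-2s}$. As a function of distance in the tree of $G(K_v)$, the spherical matrix coefficient $\Xi$ satisfies
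\[
\Xi(0)=1,\qquad\Xi(1)=\frac\lambda{q+1},\qquad\Xi(2)=\frac{\lambda^2-q-1}{q(q+1)},\qquad B_v=\frac{(q+1)^2-\lambda^2}{q(q+1)}=1-\Xi(2).
\]
Identify $K_v^2$ with $M_v$ so that the lattice $h_v\OO_v^2$ is $R_v$, and let $o$ be the corresponding vertex. Then
\[
I_v=\sum_{t\in M_v^\times/K_v^\times R_v^\times}\Omega_v(t)\,\Xi\big(d(o,to)\big).
\]

If $j=0$ and $v$ is inert, then $I_v=1$. The two quadratic characters are unramified and distinct, so $\mathcal L_v=B_v^{-1}$.

If $j=0$ and $v$ ramifies, then one of the two characters is unramified, with value $s=\pm1$ at $\varpi$, and the other is ramified. Thus $\mathcal L_v=q/(q+1-s\lambda)$. The sum has two terms, and $I_v=1+s\lambda/(q+1)=B_v\mathcal L_v$.

If $j\ge1$, let $o'$ be the neighbor of $o$ given by the order $R'=\OO_v+\varpi^{j-1}\OO_{M,v}$. The $R'$-stable lattices form a subtree which contains every $to'$ and no $to$. Hence $d(o,to)=d(o',to')+2$ unless $to=o$. The function $\Xi(d(o',to')+2)$ is invariant under $R'^\times$, on which $\Omega_v$ is non-trivial. So its sum against $\Omega_v$ is zero, and $I_v=\Xi(0)-\Xi(2)=B_v$.
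\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
For $v\mid\infty$, the Kirillov model again shows that $I_v$ is a fixed positive multiple of $|\int W\chi_v\,d^\times y|^2$, where $W$ is the function in Lemma \ref{lem:arch}. This is zero if $\nu_v\ne\chi_v$, and a positive constant otherwise.

Now combine Lemmas \ref{lem:unfold} and \ref{lem:local} with Theorem \ref{thm:wald} and \eqref{eq:vol}. The value $L^\fc(1,\chi_\Delta)$ cancels, and we obtain the formula with $L^\fc$ in place of $L^*$. These two agree. Indeed, a prime dividing $\fc$ divides $\fd_D$. A prime dividing $\fd_D$ but not $\fc$ ramifies in $M$, so it does not divide $\fN$, and the Euler factor of $\pi\otimes\chi_D$ there is $1$. The same holds for $D_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:weight} and Corollaries \ref{cor:Q} and \ref{cor:73}}\label{sec:proofs}

\subsection{Computation of cycle integrals by winding numbers}
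We begin by showing that the sums \eqref{eq:F} are finite.

\begin{lemma}\label{lem:finite}
Fix $\fa$ and non-zero vectors $x_0,\dots,x_m\in K^2$. The number of $Q\in\QQ(\fa)$ for which $0$ lies in the convex hull of the $Q^\dagger(x_i)$ is $O_\varepsilon(\Nm(\fd)^{1/2+\varepsilon})$.
\end{lemma}

\begin{proof}
Multiplying $\ff$, $\delta$ and all forms by an element of $K^\times$ does not change the condition. So we may assume that $\ff$ lies in a fixed finite set and that $|\delta|_v\asymp\ell:=\Nm(\fd)^{1/2n}$ for all $v\mid\infty$.

Suppose that $\sum t_iQ^\dagger(x_i)=0$ with $t_i\ge0$, and renumber so that $t_0=\max t_i=1$. Since $Q^\dagger(\mu x_0)=\mu\bar\mu\,Q^\dagger(x_0)$ and $Q^\dagger(x_0)\neq0$, some $x_i\notin Kx_0$ has $t_i>0$. Let $x_1$ be such a vector with the largest coefficient. For $H=\sum t_ix_ix_i^*$ we have
\[
\det H_v=\sum_{i<j}t_it_j|\det(x_i,x_j)|_v^2\gg t_1,\qquad x^*H_v^{\rm adj}x=\sum_it_i|\det(x_i,x)|_v^2 .
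\]
Thus $H\in\mathcal H^+$, with $H_v\{x_0\}\ll t_1^{1/2}$ and $H_v\{x_1\}\ll t_1^{-1/2}$. Also $\Lambda_Q(H)=0$ by \eqref{eq:linear}.

Write $Q$ as $[a',b',c']$ in the basis $x_0,x_1$. These coefficients lie in a fixed fractional ideal. By \eqref{eq:amgm} we have $|a'|_v\ll\ell$ and $|a'c'|_v\ll\ell^2$. Since $b'^2-4a'c'=\Delta\det(x_0,x_1)^2$, also $|b'|_v\ll\ell$. So there are $O(\ell^n)$ choices for $b'$. Each determines $a'c'\ne0$. The divisor bound leaves $O(\ell^\varepsilon)$ choices for the ideal $a'\OO$, and each such ideal has $O(\ell^\varepsilon)$ generators with all $|a'|_v\ll\ell$.
\end{proof}

The next proposition is the main step. Its point is that $\xi$ does not depend on the discriminant.

\begin{proposition}\label{prop:wind}
Fix $\fa$, and let $\omega$ be a closed, $\Gamma$-equivariant, $V$-valued $r$-form on $X$. There is a finite sum $\xi=\sum_jp_j\otimes\sigma_j$ such that for all admissible pairs
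\begin{equation}\label{eq:wind}
F_{D,D_0}(\xi)=\sum_{Q\in\Gamma\backslash\QQ(\fa)}\chi_{D_0}(Q)\int_{\Gamma_Q\backslash X_Q}e_Q(\omega).
\end{equation}
If the class of $\omega$ is defined over $\overline\Q$, or if $V=\C$ and it is defined over $\Q$, then the $p_j$ may be taken over the same field.
\end{proposition}

\begin{proof}
\emph{Step 1: the chain.} Take a smooth triangulation of $Y$ and lift it to $X$. By a \emph{finite cochain} we mean a $\Gamma$-equivariant $V^*$-valued simplicial cochain on $X$ supported on finitely many orbits of simplices. Integration identifies the compactly supported de Rham cohomology $H^n_c(Y,V^*)$ with the cohomology of finite cochains. So $\theta\mapsto\int_Y\omega\wedge\theta$ defines a linear form on finite $n$-cocycles. Extend it linearly to all finite $n$-cochains. We obtain elements $p_\tau\in V$, indexed by oriented representatives $\tau$ of the orbits of $n$-simplices, such that
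\begin{equation}\label{eq:dual}
\int_Y\omega\wedge\theta=\sum_\tau\langle c(\tau),p_\tau\rangle
\end{equation}
whenever the finite cocycle $c$ represents the class of $\theta$. The cup product is rational, so the $p_\tau$ may be chosen over the field in the statement.

The group $\Gamma$ acts freely on the vertices. We may therefore assign to each vertex $H$ a vector $x(H)\in K^2\setminus\{0\}$, equivariantly, so that $x(H)\in P$ whenever $\eta_P(H)<1$. If $\tau$ has vertices $H_0,\dots,H_n$, put $\sigma_\tau=(\fa;x(H_0),\dots,x(H_n))$.

For $0<c\le1$, all but finitely many orbits of simplices lie inside one of the sets $\{\eta_P<c\}$. Taking $c=1$, we see that for all but finitely many $\tau$ the vectors of $\sigma_\tau$ lie on one line. For such $\tau$ every winding number in \eqref{eq:F} vanishes, by the proof of Lemma \ref{lem:finite}. Let $\xi$ be the sum of $p_\tau\otimes\sigma_\tau$ over the remaining $\tau$.

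\emph{Step 2: a Thom form.} Now fix $(D,D_0)$. Let $\rho$ be a smooth rotation-invariant $n$-form on $K_\infty$ of integral one, supported in a small ball around $0$. Put
\[
\theta=\sum_{Q\in\QQ(\fa)}\chi_{D_0}(Q)\,\Lambda_Q^*\rho\otimes e_Q .
\]
Each term has compact support modulo $\Gamma_Q$, and there are finitely many orbits of forms. So the sum is locally finite and defines a closed form with compact support on $Y$. The coordinates $(y,u)$ make $\Gamma_Q\backslash X$ an oriented vector bundle over $\Gamma_Q\backslash X_Q$, with Thom form $\Lambda_Q^*\rho$. Unfolding and integrating along the fibers \cite[\S6]{BT} shows that $\int_Y\omega\wedge\theta$ is the right side of \eqref{eq:wind}.

\emph{Step 3: a homotopy.} Let $\Psi\colon X\to\mathcal H$ send each vertex $H$ to $x(H)x(H)^*$ and be affine in barycentric coordinates on each simplex. It is $\Gamma$-equivariant. Put
\[
s_Q(t,H)=\Lambda_Q\big((1-t)H+t\Psi(H)\big)\qquad(0\le t\le1).
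\]
Say that $Q$ \emph{meets} a closed simplex $\tau$ if $s_Q$ has a zero on $[0,1]\times\tau$. We claim that there are only finitely many $\Gamma$-orbits of pairs $(Q,\tau)$ such that $Q\in\QQ(\fa)$ meets $\tau$.

For $Q\in\QQ(\fa)$ and $x\neq0$, the number $Q(x)$ is a non-zero element of $\mathfrak b(x'\OO+x''\OO)^2$, where $\mathfrak b$ is a fractional ideal independent of $Q$ and $x$. By \eqref{eq:amgm} there is $c\in(0,1]$ such that
\[
H\in\mathcal H^+,\quad Q\in\QQ(\fa),\quad\Lambda_Q(H)=0\qquad\Longrightarrow\qquad\eta_P(H)\ge c\ \text{ for all }P.
\]
Suppose that $\tau\subset\{\eta_P<c\}$ with $P=Kx$, and let $H\in\tau$. Then $\Psi(H)=\mu xx^*$ with $\mu\in\R_{>0}^r$, so $s_Q(1,H)\ne0$. Adding a positive multiple of $xx^*$ to $H_v$ does not change $x^*H_v^{\rm adj}x$, and it increases $\det H_v$. Hence $\eta_P((1-t)H+t\Psi(H))<c$ for $t<1$. So no form meets $\tau$.

Only finitely many orbits of simplices remain, and it is enough to treat one such $\tau$. Since $K^2$ is dense in $K_\infty^2$, the convex cone generated by the $xx^*$ with $x\in K^2$ is dense in the closure of $\mathcal H^+$. It therefore contains $\mathcal H^+$. A compact subset of $\mathcal H^+$ lies in the convex hull of finitely many points of $\mathcal H^+$. It follows that the points $(1-t)H+t\Psi(H)$ with $H\in\tau$ are non-zero elements of a cone generated by finitely many $x_ix_i^*$. By \eqref{eq:linear} and Lemma \ref{lem:finite}, only finitely many forms meet $\tau$. This proves the claim.

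\emph{Step 4: comparison.} For $i=0,1$, for $n$-simplices $\tau$, and for $(n-1)$-simplices $\tau'$, put
\[
c_i(\tau)=\sum_{Q\text{ meets }\tau}\chi_{D_0}(Q)\,e_Q\int_{\{i\}\times\tau}s_Q^*\rho,\qquad b(\tau')=\sum_{Q\text{ meets }\tau'}\chi_{D_0}(Q)\,e_Q\int_{[0,1]\times\tau'}s_Q^*\rho .
\]
These are finite cochains by Step 3. If the support of $\rho$ is small enough, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $Q$ meets $\tau$ but not its face $\tau'$, then $s_Q^*\rho$ vanishes on $[0,1]\times\tau'$.
\item If $Q$ meets $\tau$, then $\int_{\{1\}\times\tau}s_Q^*\rho=w\big(Q^\dagger(x(H_0)),\dots,Q^\dagger(x(H_n))\big)$.
\item If $Q$ does not meet $\tau$, then $\Lambda_Q^*\rho$ vanishes on $\tau$.
\end{enumerate}
Statements (a) and (b) concern finitely many orbits of pairs. Statement (a) follows from compactness. For (b), note that $s_Q$ is affine on $\{1\}\times\tau$ and that $\rho$ is rotation-invariant. For (c), the union of the simplices disjoint from $X_Q$ is closed and $\Gamma_Q$-stable. Since $\Gamma_Q\backslash X_Q$ is compact, $|\Lambda_Q|$ has a positive lower bound on it.

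By (c), $c_0$ is the cochain obtained by integrating $\theta$. By (a) and Stokes' theorem, $c_1-c_0$ is the coboundary of $b$. So we may use $c_1$ in \eqref{eq:dual}. The winding number in (b) is zero when $Q$ does not meet $\tau$. Hence $\langle c_1(\tau),p_\tau\rangle=F_{D,D_0}(p_\tau\otimes\sigma_\tau)$, and \eqref{eq:wind} follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:weight}}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
By Theorem \ref{thm:harder}, we may choose $a_\nu\in\C^\times$ such that the class of $\omega=\sum_\nu a_\nu\omega^\nu$ is defined over $\overline\Q$. Apply Proposition \ref{prop:wind} to each of the forms $\omega_{g_\fa}/[\Gamma_\fa:\Gamma]$, and let $\xi$ be the sum of the results. Then $F_{D,D_0}(\xi)=Z(\omega)$ for all admissible pairs. By Proposition \ref{prop:period}, only $\nu=(\chi_v)_{v\mid\infty}$ contributes, and the formula holds with $C=c|a_\nu|^2$.
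\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi$ belong to $E$. In the preceding proof we may now take the class of $\omega$, and hence the coefficients of $\xi$, to be rational. The group $H_r(Y,\Z)$ is finitely generated. So after multiplying $\omega$ and $\xi$ by a positive integer, $\xi$ has integer coefficients and every $\omega_{g_\fa}/[\Gamma_\fa:\Gamma]$ has integer periods. Then $F_{D,D_0}(\xi)=Z(\omega)\in\Z$.

The value $L(E_D,1)$ is $L^*(\frac12,\pi\otimes\chi_D)$ times the Euler factors of $E_D$ at the primes dividing both $\fN$ and $\fd_D$. These factors are positive and depend only on the type of $D$. This proves \eqref{eq:main}.

If a type contains some $D_0$ with $L(E_{D_0},1)\ne0$, choose it, and the criterion follows. Otherwise choose any $D_0$. In that case $L(E_D,1)$ and $F_{D,D_0}(\xi)$ both vanish for all $D$ in question.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:Q} and \ref{cor:73}}

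\begin{proof}[Proof of Corollary \ref{cor:Q}]
Here $n=1$, the only ideal is $\fa=\Z$, and $\omega$ comes from a cusp form. So $\omega$ is cohomologous to a form with compact support. By Poincar\'e duality, after multiplying $\omega$ by a positive integer, the linear form in \eqref{eq:dual} is integration over a closed edge path in $Y$. We take the $p_\tau$ to be the multiplicities of the edges in this path.

The path lifts to a path from a vertex $H$ to $\gamma H\gamma^*$, for some $\gamma\in\Gamma$. For non-zero $y_0,y_1$ we have $w(y_0,y_1)=\frac12(\sgn y_1-\sgn y_0)$. So the sum telescopes to
\[
F_{D,D_0}(\xi)=F_{D,D_0}(\Z;x,\gamma x),\qquad x=x(H).
\]
By telescoping and $\Gamma$-invariance, the right side is the same for every non-zero $x\in\Q^2$. Choose $x_1\in\Q$ with $x_2=\gamma x_1\ne\infty$, and use \eqref{eq:FQ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:73}]
The discriminant of $E$ is $-1-9\zeta^2$, which generates $\fN=(9-\zeta)$. The curve is modular by \cite{CN}. As $K$ has class number one, $Y_0=\Gamma_\OO\backslash X$, where $\Gamma_\OO\subset\PGL_2(\OO)$ is the stabilizer of $\infty$ modulo $\fN$.

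We follow Cremona \cite{Cre}. The space $X$ is tessellated by the $\PGL_2(\OO)$-translates of the regular ideal tetrahedron $(\infty,0,1,\zeta)$. The coinvariants under $\Gamma_\OO$ of the rational cellular chains, modulo vertices, compute the dual of $H_c^*(Y_0,\Q)$.

The maps $g_z(u)=1/(z-u)$, for $z$ modulo $73$, together with $g_\infty=1$, represent $\Gamma_\OO\backslash\PGL_2(\OO)$. Let $[z]$ be the class of the triangle $g_z(\infty,0,1)$, and $\langle z\rangle$ that of the edge $g_z(\infty,0)$. Thus $\xi=[13]+2[14]+[15]$. Since $\zeta\equiv9\pmod\fN$, the relations and the boundary map are
\[
[z]=-[1/z]=-[1-z],\qquad\langle z\rangle=\langle9z\rangle=-\langle1/z\rangle,\qquad\partial[z]=\langle z\rangle-\langle z-1\rangle+\langle1-1/z\rangle .
\]
The edges $u_j=\langle5^j\rangle$, for $1\le j\le5$, are linearly independent. The twelve triangles below form a basis of the $2$-chains, and their boundaries are
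\begin{gather*}
\partial[8]=\partial[9]=0,\qquad\partial[3]=\partial[4]=u_2+u_4,\\
\partial[5]=-\partial[17]=u_1+u_3-u_4,\qquad\partial[11]=-\partial[7]=u_2+u_3-u_5,\\
\partial[13]=u_2-2u_1,\quad\partial[14]=u_1+u_5,\quad\partial[15]=-u_2-2u_5,\quad\partial[16]=u_5-u_1-u_4 .
\end{gather*}
So $\partial\xi=0$, and $\partial$ has rank $4$. The stabilizer $A_4$ of the tetrahedron has $(74+11\cdot2)/12=8$ orbits on $\mathbb P^1(\mathbb F_{73})$. Since $Y_0$ is connected and oriented, the boundaries of the eight tetrahedra span a space of dimension $7$. Hence $H^2_c(Y_0,\Q)$ has dimension $12-4-7=1$.

The map $u\mapsto1-\zeta/u$ takes the tetrahedron on one side of $(\infty,0,1)$ to the tetrahedron on the other side, and it fixes $15$ modulo $\fN$. So the two tetrahedra adjacent to $g_{15}(\infty,0,1)$ are $\Gamma_\OO$-equivalent, and $[15]$ has coefficient zero in every boundary. Thus $\xi$ is not a boundary. The linear forms $\theta\mapsto\int_\xi\theta$ and $\theta\mapsto\int_{Y_0}\omega\wedge\theta$ on $H_c^2(Y_0,\C)$ are therefore non-zero multiples of each other.

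Apply them to the form $\theta$ of Step 2 above, which is $\Gamma_\OO$-invariant. The second gives $Z(\omega)$. For the first, note that the ideal triangle with vertices $Kx_i$ consists of the points $H/\sqrt{\det H}$, with $H$ a non-vertex point of the convex hull of the $x_ix_i^*$. On it, $\Lambda_Q$ is the affine map with vertex values $Q^\dagger(x_i)$, multiplied by a smooth positive function which tends to infinity at the vertices. As the support of $\rho$ shrinks, the integral of $\Lambda_Q^*\rho$ over the triangle therefore tends to $w(Q^\dagger(x_0),Q^\dagger(x_1),Q^\dagger(x_2))$. Only finitely many $Q$ contribute, since the ends of the triangle leave every compact subset of $Y$. So $F_{D,D_0}(\xi)$ is a fixed non-zero rational multiple of $Z(\omega)$, and \eqref{eq:main} follows as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
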